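\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nd}{\,\mathrm{d}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Best Constant in Luo's Spectral Large Sieve]{Asymptotics for the Best Constant in Luo's Spectral Large Sieve Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 11N35}
\keywords{large sieve inequality, Maass forms, closed horocycles, prolate spheroidal functions.}

\begin{abstract}
Let $\varLambda(M,T,N)$ be the best constant in the large sieve inequality for the twisted Hecke eigenvalues $\lambda_j(n)n^{it_j}$ of Maass cusp forms for $\SL_2(\BZ)$, with $n\le N$ and $T<t_j\le T+M$. Qi and Qiao bounded it from above for $\sqrt T<M\le T<\sqrt{MN}$. We prove asymptotic formulae for it, which cover this whole range and allow $M$ to tend to infinity arbitrarily slowly. In the principal range the answer is a maximum, over all moduli, of Euler's function times the top eigenvalue of a time--frequency limiting operator.
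\end{abstract}
\maketitle

\section{Introduction}

Fix an orthonormal basis $\{u_j\}$ of Hecke--Maass cusp forms for $\SL_2(\BZ)$, with Laplace eigenvalues $1/4+t_j^2$ ($t_j>0$). With $e(x)=\exp(2\pi ix)$, write
\[
u_j(x+iy)=\rho_j(1)\sqrt y\sum_{n\ne0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad \omega_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j},
\]
so that the $\lambda_j(n)=\pm\lambda_j(-n)$, $n\ge1$, are the (real) Hecke eigenvalues. For $N\ge1$, let $\varLambda=\varLambda(M,T,N)$ be the least number such that, for all complex $a_n$,
\begin{equation}\label{eq:LS}
\sum_{T<t_j\le T+M}\omega_j\Big|\sum_{n\le N}a_n\lambda_j(n)n^{it_j}\Big|^2\le\varLambda\sum_{n\le N}|a_n|^2 .
\end{equation}
Let $\varLambda_*(T,N)$ be its analogue for the range $t_j\le T$.

Improving on Deshouillers and Iwaniec \cite{DI}, Luo \cite{Luo1} showed that
\[
\varLambda_*(T,N)\ll\big(T^2+T^{3/2}N^{1/2}+N^{5/4}\big)(TN)^\varepsilon ,
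\]
by exploiting a cancellation between the Eisenstein and Kloosterman terms of the Kuznetsov formula. For short intervals, the work of Luo \cite{Luo2} and Jutila \cite{Jut} gives $\varLambda\ll M(T+N)(TN)^\varepsilon$. Recently Qi and Qiao \cite{QQ} replaced $N^{5/4}$ by $N$ and proved, for $\sqrt T<M\le T<\sqrt{MN}$, that
\begin{equation}\label{eq:QQ}
\varLambda\ll N^\varepsilon\cdot\begin{cases}T\sqrt{MN},&N\le M^3,\\ TN^{2/3},&M^3<N\le T^3,\\ N,&N>T^3.\end{cases}
\end{equation}
They left open whether the cancellation persists for $M<\sqrt T$.

Our purpose is to replace \eqref{eq:QQ} by an asymptotic formula. We let $(M,T,N)$ run through a sequence with
\begin{equation}\label{eq:seq}
M\to\infty,\qquad M/T\to\mu\in[0,\infty).
\end{equation}
Here and below, the existence of limits can be arranged by passing to a subsequence. Put $e_u(\tau)=e(u\tau)$, and define operators $\sF_x$ on $L^2[0,1]$ by
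\[
\sF_xh(\xi)=\int_0^1h(\tau)G_{x\xi}(\tau)\nd\tau,\qquad G_y(\tau)=e\Big(\frac{y\tau}{1+\mu\tau}\Big),\qquad p_\mu(x)=\|\sF_x\|^2 .
\]
The function $p_\mu$ is positive and continuous, $p_\mu(x)\le p_\mu(0)=1$, and $p_\mu(x)\ll1/|x|$ by Plancherel's formula. For $x>0$, the number $xp_0(x)$ is the top prolate spheroidal eigenvalue $\lambda_0(\pi x/2)$ of Slepian and Pollak \cite{SP}. Let $\varphi$ be Euler's function.

\begin{thm}\label{thm:main}
Assume \eqref{eq:seq} and $N/T\to\infty$.

{\rm(1)} If $N/(MT^2)\to0$, then
\begin{equation}\label{eq:main}
\varLambda\sim\frac2\pi MN\max_{c\ge1}\frac{\varphi(c)}{c^2}\,p_\mu\Big(\frac{\pi MN}{c^2T^2}\Big).
\end{equation}

{\rm(2)} If $N/(MT^2)\to\rho\in(0,\infty)$, then $\varLambda\sim\varPsi_\mu(\rho)N$, where
\[
\varPsi_\mu(\rho)=\sup_{s>0}\ \sup_{\|h\|=1}\ 2s\sum_{k=1}^\infty\frac{\varphi(k)}k\big\|\sF_{\pi^3\rho s^2}(e_{sk}h)\big\|^2<\infty .
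\]

{\rm(3)} If $N/(MT^2)\to\infty$, then $\varLambda\sim12N/\pi^2$.
\end{thm}

Away from the transition $N\asymp T^2/M$, formula \eqref{eq:main} simplifies. It also yields the exact coefficient of Luo's term $T^{3/2}N^{1/2}$.

\begin{cor}\label{cor}
In the situation of Theorem \ref{thm:main}\,{\rm(1)},
\[
\varLambda\sim\begin{cases}(2/\pi)MN,&\text{if }MN/T^2\to0,\\ \gamma_\mu T\sqrt{MN},&\text{if }MN/T^2\to\infty,\end{cases}\qquad \gamma_\mu=\frac2{\pi^{3/2}}\max_{x>0}\sqrt x\,p_\mu(x).
\]
Moreover, if $N/T\to\infty$ and $N/T^3\to0$, then
\[
\varLambda_*(T,N)\sim\gamma_*T^{3/2}N^{1/2},\qquad\gamma_*=\frac2{\pi^{3/2}}\sup_{x>0}\sqrt x\,p_*(x),
\]
where $p_*(x)$ is the squared norm of the operator on $L^2[0,1]$ with kernel $e(x\xi/\tau)$.
\end{cor}

The tabulated prolate eigenvalues indicate that $\gamma_0\approx0.28$. Our second theorem treats the remaining range $N\ll T$.

\begin{thm}\label{thm:short}
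Assume \eqref{eq:seq} and $\pi N/T\to\nu\in[0,\infty)$.

{\rm(1)} If $\mu=0$ and $\nu$ is not a positive integer, then
\[
\varLambda\sim\frac2{\pi^2}\big(\lfloor\nu\rfloor+1\big)MT.
\]

{\rm(2)} If $\mu>0$, then $\varLambda\sim2\pi^{-2}(\mu+\mu^2/2+\varXi)T^2$. Here $\varXi=0$ if $\nu=0$. Otherwise $\varXi$ is the supremum of the spectra of the operators on $L^2([0,\nu]\times(\BZ/d\BZ)^\times)$, $d\ge1$, with kernels
\begin{equation}\label{eq:kernel}
\mathcal K_d(x,\alpha;y,\beta)=\sum_{\substack{q\equiv\alpha-\beta\,(\mathrm{mod}\,d)\\q\ne0}}\frac{|x-y|}{q^2d^2}W\Big(\frac{x-y}{qd}\Big)-\frac1{d^2}\int W(t)\nd t,
\end{equation}
where $W=\mathbf 1_{[1,1+\mu]}$ and $(\BZ/d\BZ)^\times$ carries the counting measure.
\end{thm}

The two theorems cover the whole range of \eqref{eq:QQ}. They also answer the question above: for $N\ge T$ and $M\to\infty$, one has $\varLambda=o(MN)$ exactly when $MN/T^2\to\infty$. We obtain no asymptotic formula for bounded $M$ or at the jumps in Theorem \ref{thm:short}\,(1), and we give no rate of convergence.

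The shape of \eqref{eq:main} was suggested by the sums $\sum a_nS(n,q;c)e(nr/c)$ in the upper bounds of Young \cite{You} and of Qi and Qiao. These go back to the asymptotic large sieve of Iwaniec and Li \cite{IL} for $\Gamma_1(q)$.

\subsection*{Setup}
By duality, $\varLambda$ is the maximum of $\sum_{1\le n\le N}|\sum_jb_j\sqrt{\omega_j}\lambda_j(n)n^{it_j}|^2$ over unit vectors $b=(b_j)$ supported on $T<t_j\le T+M$. For a fixed $\psi\in C_c^\infty(-2,2)$ we therefore study
\[
S(b)=\sum_{n\ne0}|\psi(n/N)|^2\Big|\sum_jb_j\sqrt{\omega_j}\lambda_j(n)|n|^{it_j}\Big|^2 .
\]
Throughout, we put
\[
V=\min\{MN,T\sqrt{MN}\},\qquad\varLambda_0=MT+V+N.
\]

\subsection*{Strategy for the Proof of Theorem \ref{thm:main}}
We realize $S(b)$ as the mean square of a cusp form on $\SL_2(\BZ)\backslash\SL_2(\BR)$ along a closed horocycle, and we thicken the horocycle. This use of test vectors and Sobolev inequalities is in the spirit of Bernstein--Reznikov \cite{BR} and Venkatesh \cite{Ven}. It first gives a bound without $\varepsilon$, which controls our error terms.

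\begin{prop}\label{prop:crude}
Let $T,N\ge1$ and $1\le M\ll T$. If $b$ is a unit vector supported on $|t_j-T|\le M$, then $S(b)\ll\varLambda_0$.
\end{prop}

The multiplicity of the thickened horocycle is a count of primitive lattice points. For a typical lattice this count produces $12N/\pi^2$, and Theorem \ref{thm:main}\,(3) follows in \S\ref{sec:thick}. In the cusp the points lie on a few lines, and the $c$-th line produces the factor $\varphi(c)$. There we use the Fourier expansion and stationary phase.

Let $\varLambda^\flat(N)$ denote the main term claimed in case (1) or (2). These cases are the conjunction of the following statements.

\begin{prop}\label{prop:lower}
In cases {\rm(1)} and {\rm(2)}, $\varLambda^\flat(N)\asymp V$ and $\varLambda\ge(1-o(1))\varLambda^\flat(N)$.
\end{prop}

\begin{prop}\label{prop:upper}
In cases {\rm(1)} and {\rm(2)}, $\varLambda\le(1+o(1))\varLambda^\flat(N)$.
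\end{prop}

Let us deduce Corollary \ref{cor}. If $MN/T^2\to0$, the maximum in \eqref{eq:main} is eventually at $c=1$. If $MN/T^2\to\infty$, put $x=\pi MN/(cT)^2$, so that $MN/c=T\sqrt{MNx/\pi}$. Every fixed $x>0$ is approached along primes $c\to\infty$, for which $\varphi(c)/c\to1$. This gives $\gamma_\mu$.

Now apply this to the interval $(\delta T,T]$. After a change of variables we get the formula claimed for $\varLambda_*$, with $\tau$ restricted to $[\delta,1]$ in the definition of $p_*$. By Proposition \ref{prop:crude}, the forms with $t_j\le\delta T$ add $O(\delta^{3/2})+o(1)$ to the constant. It remains to let $\delta\to0$.

\subsection*{Notation}
Implied constants may depend on $\psi$ and on the constants in hypotheses such as $M\ll T$. The symbol $o(\cdot)$ refers to the sequence \eqref{eq:seq} with all auxiliary parameters fixed, and is uniform in the unit vectors $a$ and $b$. A quantity is negligible if it is $O_A(T^{-A})$ for all $A$. We write $\avg$ for a mean value in Lebesgue measure.

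\section{Preliminaries}

\subsection{Cusp Forms on the Group}
Give $X=\SL_2(\BZ)\backslash\SL_2(\BR)$ the invariant measure of mass $\pi^2/6$. Let $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. For a smooth function $\varPhi$ on $X$ and a matrix $g$ with bottom row $w$, put
\[
\varPhi_q(g)=\int_0^1\varPhi(n(x)g)e(-qx)\nd x,\qquad P_q(w)=|\varPhi_q(g)|^2,\qquad P=\sum_qP_q .
\]
With $\star$ denoting a sum over primitive vectors, unfolding gives
\begin{equation}\label{eq:unfold}
\int_X|\varPhi(g)|^2\sideset{}{^\star}\sum_{w\in\BZ^2g}F(w)\nd g=\int_{\BR^2}P(w)F(w)\nd w .
\end{equation}

\begin{lem}\label{lem:U}
For a Schwartz function $f$, let $f_t(v_1,v_2)=|v_1|^{-1+2it}f(v_2/v_1)$ and
\[
U_jf(g)=\sum_{q\ne0}\sqrt{\omega_j}\lambda_j(q)|q|^{it_j}\int_{-\infty}^\infty f_{t_j}((1,x)g)e(-qx)\nd x,
\]
the integrals being improper. Then $U_jf$ is a smooth function on $X$, and $\langle U_jf,U_kf\rangle=2\delta_{jk}\|f\|_2^2$.
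\end{lem}

\begin{proof}
The representations generated by the $u_j$ are irreducible and mutually orthogonal. A unitary model for the $j$-th consists of the smooth even functions on $\BR^2\smallsetminus\{0\}$ of degree $-1+2it_j$, with the $L^2$-norm on the line $v_1=1$. By Schur's lemma, its embedding in $L^2(X)$ is a multiple of an isometry. By uniqueness of Whittaker functionals, the Fourier coefficients of the embedding are multiples of the Jacquet integrals above (see \cite[Ch.~2]{Bum}).

So it suffices to test the vector $(v_1^2+v_2^2)^{-1/2+it_j}$, whose squared norm is $\pi$. We have
\[
\int(1+x^2)^{-1/2+it}e(-\xi x)\nd x=\frac{2\pi^{1/2-it}}{\Gamma(1/2-it)}|\xi|^{-it}K_{it}(2\pi|\xi|)
\]
and $|\Gamma(1/2-it)|^2=\pi/\cosh\pi t$. Hence the series for this vector is $2u_j$ up to a unimodular constant, and its squared norm on $X$ is $4\cdot\pi/2=2\pi$.
\end{proof}

\subsection{Primitive Lattice Points}
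Equip $\BR^2$ with the norm
\[
\|(c,y)\|=\max\{T|c|/N,\ M|y|\},
\]
and let $\ell(g)$ be the least norm of a non-zero vector of $\BZ^2g$. Note that $|\det(w,w')|\le2\|w\|\|w'\|N/(MT)$. Hence a ball $\|w\|\le r$ with $r^2<MT/(2N)$ contains at most one pair $\pm w$ of primitive vectors of $\BZ^2g$, and \eqref{eq:unfold} gives
\begin{equation}\label{eq:inject}
\int_{\|w\|\le r}P(w)\nd w\le2\|\varPhi\|^2\qquad(r^2<MT/(2N)).
\end{equation}
For $0<\delta\le1/2$ let $D_\delta=\{v:\|v-(0,1)\|\le\delta\}$, a box of area $|D_\delta|=4\delta^2N/(MT)$. Let $E_\delta(g)$ be the number of primitive vectors of $\BZ^2g$ in $D_\delta$, divided by $|D_\delta|$.

\begin{lem}\label{lem:count}
We have
\[
E_\delta(g)\le\frac6{\pi^2}+\delta+O_\delta\Big(\frac{MT}N\Big(1+\min\Big\{\frac1{\ell(g)},\frac NT\Big\}\Big)\Big).
\]
\end{lem}

\begin{proof}
Rescale the axes so that $D_\delta$ is a square, and count along lines parallel to a shortest vector. This shows that $d\BZ^2g$ has $|D_\delta|/d^2+O(1+1/\ell(g))$ points in $D_\delta$. Sieving by the primes up to a large constant gives the bound with $1/\ell(g)$. On the other hand, the ratios $v_1/v_2$ of the primitive vectors in $D_\delta$ lie in $[-N/T,N/T]$ and are $4/9$-spaced, so there are $O(1+N/T)$ of them.
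\end{proof}

\subsection{Kuznetsov Trace Formula}
Let $h$ be even, entire, and rapidly decreasing in horizontal strips. Put $\sigma_s(n)=\sum_{d|n}d^s$, and let $S(m,n;c)$ be the Kloosterman sum. For $m,n\ge1$, \cite[Theorem 1]{Kuz} states that
\begin{multline*}
\sum_j\omega_jh(t_j)\lambda_j(m)\lambda_j(n)+\frac1\pi\int h(t)\Big(\frac nm\Big)^{it}\frac{\sigma_{2it}(m)\sigma_{-2it}(n)}{|\zeta(1+2it)|^2}\nd t\\
=\frac{\delta_{mn}}{\pi^2}\int h(t)t\tanh(\pi t)\nd t+\sum_{c\ge1}\frac{S(m,n;c)}cH\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{multline*}
where, the second expression coming from the Mehler--Sonine integral,
\[
H(x)=\frac{2i}\pi\int\frac{J_{2it}(x)h(t)t}{\cosh\pi t}\nd t=\frac2{\pi^2}\int\cos(x\cosh r)\int h(t)t\tanh(\pi t)e^{2itr}\nd t\nd r .
\]
For a unit vector $a=(a_n)_{n\le N}$ and a weight $F$, write
\begin{align*}
\mathcal C(F)&=\sum_j\omega_jF(t_j)\Big|\sum_na_n\lambda_j(n)n^{it_j}\Big|^2,\\
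\mathcal E(F)&=\frac2\pi\int\frac{F(t)}{|\zeta(1+2it)|^2}\Big|\sum_na_n\sigma_{2it}(n)\Big|^2\nd t .
\end{align*}
Given $0<\delta\le1/10$, fix $F\ge0$ with $\int F=1$ such that $\widehat F(r)=\int F(t)e^{2itr}\nd t$ lies in $C_c^\infty(-\delta,\delta)$. Put $F_{t_0}(t)=F(t-t_0)$.

\begin{lem}\label{lem:Kuz}
Let $N\ll T$, $t_0\asymp T$, and $k(r)=e^{2it_0r}(t_0\widehat F(r)+\widehat F'(r)/(2i))$. Up to a negligible error, $\mathcal C(F_{t_0})+\mathcal E(F_{t_0})$ equals
\[
\frac2{\pi^2}k(0)+\frac2{\pi^2}\sum_{c\ll1}\sum_\pm\sum_{m,n}a_m\overline{a_n}\frac{S(m,n;c)}c\int k(r)e\Big(\pm\frac{me^{-r}+ne^r}c\Big)\nd r .
\]
The integral is negligible unless $|{\pm}(m-n)-ct_0/\pi|<\varDelta$, where $\varDelta=\delta(3N+T)$.
\end{lem}

\begin{proof}
Take $h(t)=F_{t_0}(t)(m/n)^{it}+F_{t_0}(-t)(m/n)^{-it}$. The terms with $F_{t_0}(-t_j)$ are negligible. Moving the first integral for $H$ to $\operatorname{Im}t=-1/3$ gives $H\ll T^{O(1)}c^{-2/3}$. By Weil's bound we may thus discard the $c$ exceeding a large power of $T$.

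For the other $c$, use the second expression for $H$. The two halves of $h$ contribute equally. In the first half, replace $\tanh\pi t$ by $1$, at negligible cost, and shift $r$ by $\frac12\log(m/n)$. This gives the displayed integrals. Their phases have derivative $2t_0\mp2\pi(me^{-r}-ne^r)/c$, which is $\gg_\delta T$ in absolute value outside the stated range. The higher derivatives are $O(T)$, so integration by parts completes the proof.
\end{proof}

For $N=1$ we get $\sum_j\omega_jF(t_j-t_0)=2t_0/\pi^2+O(T^\varepsilon)$. Put $\tau_j=(t_j-T)/M$. Integration over $t_0$ shows that, under \eqref{eq:seq}, every continuous $G$ satisfies
\begin{equation}\label{eq:Weyl}
\frac{\pi^2}{2M}\sum_{T<t_j\le T+M}\frac{\omega_j}{t_j}G(\tau_j)\to\int_0^1G(\tau)\nd\tau .
\end{equation}

\section{Thickening of the Horocycle}\label{sec:thick}

Here we assume only the hypotheses on $M,T,N$ in Proposition \ref{prop:crude}. Call
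\[
\varPhi=\sum_jb_jU_jf,\qquad f(x)=N\int\psi(\xi)e(N\xi x)\nd\xi,
\]
\emph{admissible} if $\psi\in C_c^\infty(-2,2)$ is fixed, $\|b\|\ll1$, and $b$ is supported on $|t_j-T|\le M$. By Lemma \ref{lem:U},
\begin{equation}\label{eq:basic}
P(0,1)=S(b),\qquad\|\varPhi\|^2=2N\|\psi\|_2^2\|b\|^2,\qquad P_0=0 .
\end{equation}
The elements $Z_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $Z_0=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $Z_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ of the Lie algebra act on $f_t$ by replacing $f$ with
\[
f',\qquad(2it-1)f-2xf',\qquad(2it-1)xf-x^2f',
\]
respectively. Therefore each of the operators
\begin{equation}\label{eq:ops}
Z_+/N,\qquad(Z_0-2iT)/M,\qquad NZ_-/T
\end{equation}
sends an admissible function to a sum of at most two admissible functions. We write $P_q'$, $P'$, $|\varPhi'|^2$ for the sums of $P_q$, $P$, $|\varPhi|^2$ over boundedly many admissible functions obtained from $\varPhi$ in this way, including $\varPhi$. Let
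\[
g_v=\begin{pmatrix}1/v_2&0\\v_1&v_2\end{pmatrix}.
\]

\begin{lem}\label{lem:Sob}
For $w=(c,y)\ne0$ we have
\begin{equation}\label{eq:Wirt}
P(w)\le\sum_qq^2P_q(w)\ll\Big(T|cy|+Ny^2+\frac{Tc^2}N\Big)^2P'(w)\ll\Big(\frac{N\|w\|^2}M\Big)^2P'(w).
\end{equation}
Moreover, for $v\in D_\delta$,
\begin{equation}\label{eq:Sob}
P_q(w)+\delta^{-1}|P_q(wg_v)-P_q(w)|\ll\avg_{u\in D_{1/2}}P_q'(wg_u).
\end{equation}
\end{lem}

\begin{proof}
Let $g$ have bottom row $w$. The $x$-derivative of $\varPhi(n(x)g)$ is given by the action of $g^{-1}Z_+g=cyZ_0+y^2Z_+-c^2Z_-$. So \eqref{eq:Wirt} follows from $P_0=0$ and Parseval's formula.

Next, $P_q(wg_v)$ is the squared modulus of $v_2^{2iT}\varPhi_q(gg_v)$. Differentiating the latter in $v_1$ or $v_2$ amounts to applying $Z_-/v_2$ or $(2iT-Z_0)/v_2+v_1Z_-/v_2^2$ to $\varPhi$. In the coordinates $(Tv_1/N,Mv_2)$ the box $D_{1/2}$ is a unit square. By \eqref{eq:ops}, the derivatives of $P_q(wg_v)$ of order at most $3$ in these coordinates are $O(P_q'(wg_v))$. The Sobolev embedding $W^{3,1}\subset C^1$ gives \eqref{eq:Sob}.
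\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crude}]
Let $\ell_1=\frac12\sqrt{M/N}$. For admissible $\varPhi$, by \eqref{eq:unfold}, \eqref{eq:Wirt} and \eqref{eq:inject},
\[
\int_X\frac{|\varPhi|^2}\ell\le\frac{\|\varPhi\|^2}{\ell_1}+\int_{\|w\|\le\ell_1}\frac{P(w)}{\|w\|}\nd w\ll\frac N{\ell_1}+\frac1{\ell_1}\int_{\|w\|\le\ell_1}P'\ll\frac N{\ell_1}.
\]
Lemma \ref{lem:count} now yields
\begin{equation}\label{eq:Ebound}
\int_X|\varPhi|^2E_\delta\le(6/\pi^2+\delta)\|\varPhi\|^2+O_\delta(MT+V).
\end{equation}
By \eqref{eq:unfold}, the left side is the mean of $P$ over $D_\delta$. Summing \eqref{eq:Sob} over $q$ at $w=(0,1)$, we obtain $S(b)\ll\int|\varPhi'|^2E_{1/2}\ll\varLambda_0$.
\end{proof}

The same argument gives
\begin{equation}\label{eq:thick}
S(b)=\int_X|\varPhi|^2E_\delta+O(\delta\varLambda_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(3)}]
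Here $MT+V=o(N)$. By \eqref{eq:basic}, \eqref{eq:Ebound} and \eqref{eq:thick}, $S(b)\le(12\pi^{-2}\|\psi\|_2^2+o(1))N$. Letting $\psi$ decrease to $\mathbf 1_{[0,1]}$ gives the upper bound.

For the lower bound, let $b$ be supported on a single form, which exists by \eqref{eq:Weyl}. Recall that $\sum\lambda_j(n)^2n^{-s}=\zeta(s)L(s,\mathrm{Sym}^2u_j)/\zeta(2s)$ and that $\omega_j=2/L(1,\mathrm{Sym}^2u_j)\ll T^\varepsilon$ \cite{HL}. For $\psi\in C_c^\infty(0,1)$, Mellin inversion and the convexity bound give $S(b)=12\pi^{-2}\|\psi\|_2^2N+O((TN)^{1/2+\varepsilon})$. Let $\psi$ increase to $\mathbf 1_{(0,1)}$.
\end{proof}

\section{Reduction to the Cusp}\label{sec:cusp}

In \S\S\ref{sec:cusp}--\ref{sec:upper} we are in case (1) or (2) of Theorem \ref{thm:main}, and $b$ is a unit vector supported on $T<t_j\le T+M$. Thus $N\ll V$, $MT=o(V)$ and $\varLambda_0\asymp V$. Put
\[
C=\max\Big\{1,\frac{\sqrt{MN}}T\Big\},\qquad Q=\frac{C^2T^2}{MN},\qquad\varTheta=\frac T{MN},\qquad\ell_0=\frac{CT}N .
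\]
Then
\[
V=\frac{MN}C=\frac{MT}{\ell_0},\qquad1\le Q=\frac{N\ell_0^2}M=o(T),\qquad C\ll M,\qquad C^2\ll\frac NT .
\]
Fix $K\ge10$ and $L\ge K^2$. Choose $\kappa\in C_c^\infty(0,\infty)$ and $\kappa_1\in C_c^\infty(\BR)$ with values in $[0,1]$, equal to $1$ on $[1/K,K]$ and $[-1,1]$ respectively. Define
\[
\chi(c,c\theta)=\kappa\Big(\frac cC\Big)\kappa_1\Big(\frac\theta{L\varTheta}\Big),\qquad P^\flat=\sum_{0<|q|\le K^2Q}P_q,
\]
\[
\varSigma=\sum_{k\ge1}\frac{\varphi(k)}k\int(\chi P^\flat)(k,y)\nd y,\qquad I=\int_{\BR^2}\chi P^\flat .
\]

\begin{lem}\label{lem:cusp}
We have $0\le I\le\|\varPhi\|^2$ and $S(b)\ge\varSigma-o(V)$. For $0<\delta\le1/2$,
\[
S(b)\le\varSigma+\frac6{\pi^2}\big(\|\varPhi\|^2-I\big)+O(\delta V)+O_\delta(V/K)+o(V),
\]
where the $O$-constants are independent of $K$ and $L$.
\end{lem}

\begin{proof}
Call $w=(c,c\theta)$ \emph{short} if $0<c\asymp C$ and $\theta\ll\varTheta$, with constants depending on $K$ and $L$. Then $\|w\|\asymp\ell_0$. As $\ell_0^2=o(MT/N)$, a lattice $\BZ^2g$ has at most one short primitive vector, and such a vector has norm $\ell(g)$. Hence $\widetilde\chi(g)=\sum^\star_{w\in\BZ^2g}\chi(w)$ lies in $[0,1]$, and $I\le\|\varPhi\|^2$ by \eqref{eq:unfold}.

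\emph{Step 1.} Given $w$, choose $w'$ with $\det(w,w')=1$, and put
\[
E^0_\delta(w)=\frac1{|D_\delta|}\sum_{k\ge1}\frac{\varphi(k)}k\operatorname{meas}\{s\in\BR:kw'+sw\in D_\delta\}.
\]
Suppose that $w$ is a short primitive vector of $\BZ^2g$, and take $w'$ in this lattice. For $v\in D_\delta$ we have $\det(w,v)=c(v_2-\theta v_1)=c+O(C/M)$. So $O(1)$ values of $k$ occur, all positive and of size $C$. A lattice vector $kw'+sw$ is primitive exactly when $(k,s)=1$, and such $s$ are counted in an interval with error $O(\sqrt k)$. Since $C^{3/2}=o(N/T)$, we obtain
\begin{equation}\label{eq:E0}
E_\delta(g)=E_\delta^0(w)+o(V/N).
\end{equation}

\emph{Step 2.} For any $F\ge0$ we have
\begin{equation}\label{eq:Leray}
\int_{\BR^2}FE_\delta^0=\avg_{v\in D_\delta}\sum_{k\ge1}\frac{\varphi(k)}k\int F((k,y)g_v)\nd y .
\end{equation}
Indeed, the measure $\mathrm dw\nd v/\mathrm d(\det)$ on the hypersurface $\det(w,v)=k$ is $\mathrm dw\nd s$ in the coordinates $v=kw'+sw$, and is $\mathrm dv\nd y$ in the coordinates $w=(k,y)g_v$.

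For short $w$ and $v\in D_{1/2}$, multiplication by $g_v^{\pm1}$ changes $c$ and $\theta$ by factors $1+O(1/M)$. Thus $\chi(wg_v)=\chi(w)+o(1)$. For $v\in D_\delta$, \eqref{eq:Sob} then gives
\[
(\chi P^\flat)(wg_v)-(\chi P^\flat)(w)\ll(\delta+o(1))\avg_{u\in D_{1/2}}(\chi_1P')(wg_u),
\]
where $\chi_1$ is the indicator function of a larger set of short vectors. By \eqref{eq:E0}, \eqref{eq:unfold} and \eqref{eq:Ebound},
\[
\int\chi_1P'E^0_{1/2}\le\int_X|\varPhi'|^2E_{1/2}+o(V)\ll V.
\]
Two applications of \eqref{eq:Leray} therefore give
\begin{equation}\label{eq:Sigma}
\int\chi P^\flat E_\delta^0=\varSigma+O(\delta V)+o(V).
\end{equation}
Now $\int|\varPhi|^2E_\delta\ge\int|\varPhi|^2\widetilde\chi E_\delta=\int\chi PE^0_\delta+o(V)$, and $\delta$ is arbitrary. The lower bound for $S(b)$ follows from \eqref{eq:thick} and \eqref{eq:Sigma}.

\emph{Step 3.} By the same formulae, $S(b)-\varSigma-6\pi^{-2}(\|\varPhi\|^2-I)$ equals
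\[
\int_{\BR^2}\chi\,(P-P^\flat)\Big(E^0_\delta-\frac6{\pi^2}\Big)+\int_X|\varPhi|^2(1-\widetilde\chi)\Big(E_\delta-\frac6{\pi^2}\Big)+O(\delta V)+o(V).
\]
We bound both integrals from above by Lemma \ref{lem:count}, which applies to $E^0_\delta$ through \eqref{eq:E0}. The terms $\delta$ and $O_\delta(MT/N)$ of that lemma are acceptable. So is the term $O_\delta(MT/(N\ell))$ wherever $\ell>K\ell_0$. By \eqref{eq:inject}, this term also contributes $O_\delta(V/K)$ on any set of shortest vectors $w$ with
\begin{equation}\label{eq:gain}
\|w\|\le K\ell_0,\qquad P(w)\ll\frac{\|w\|}{K\ell_0}P'(w).
\end{equation}
In the first integral we need \eqref{eq:gain} only for $P-P^\flat$ in place of $P$. It holds because \eqref{eq:Wirt} gives $P-P^\flat\ll(\|w\|/(K\ell_0))^4P'$.

In the second integral, let $w=(c,y)$ be a shortest vector with $c\ge0$ and $\|w\|\le K\ell_0$. Then $c\le KC$ and $|y|\le KC\varTheta$. We may assume $\chi(w)\ne1$, which forces $c<C/K$.

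If $C=1$, then $|\det(w,v)|<1$ on $D_\delta$. So $D_\delta$ contains at most one primitive vector, and $E_\delta\ll_\delta MT/N$. If $C>1$, then $\ell_0^2=M/N$ and
\[
T|cy|+Ny^2+\frac{Tc^2}N\le\Big(1+\frac{K^2}M+\frac MT\Big)\frac{\|w\|}{K\ell_0},
\]
so \eqref{eq:gain} follows from \eqref{eq:Wirt}.
\end{proof}

\section{Analysis of the Jacquet Integral}

From now on $q$ runs over $0<|q|\le K^2Q$. We use the variable $r=r_c=(M/\pi)\log c$, so that $c^{2it_j}=c^{2iT}e(r\tau_j)$. Put
\[
\kappa^\sharp(r)=\kappa(c/C),\qquad x_q(r)=\frac{\pi qMN}{c^2T^2},\qquad\gamma(t)=\sqrt{\frac\pi t}\Big(\frac t{\pi e}\Big)^{2it}.
\]
The support of $\kappa^\sharp$ lies in an interval of length $O_K(M)$. On it, $x_q\ll_K1$, and the points $r_k$ ($k\in\BZ$) are spaced by $\gg_KM/C\gg1$. Define
\[
B_q(r;G)=\sum_jb_j\gamma(t_j)\sqrt{\omega_j}\lambda_j(q)|q|^{-it_j}G(\tau_j)e(r\tau_j),\qquad B_q(r)=B_q(r;1),
\]
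\[
B_q^*(r)^2=\int\frac{|B_q(r+u)|^2}{(1+|u|)^2}\nd u,\qquad\varPi_q(r,x)=\int|\psi(\xi)|^2|B_q(r;G_{x\xi})|^2\nd\xi .
\]

\begin{lem}\label{lem:B}
We have $B_q(r;G)\ll\|G\|_{C^2[0,1]}B_q^*(r)$. For any interval $J$ of length $O(M)$,
\[
\sum_q\int_JB_q^*(r)^2\nd r\ll M,\qquad\sum_q\sum_{k\asymp C}B^*_q(r_k)^2\ll M .
\]
\end{lem}

\begin{proof}
Extend $G$ with compact support and write $G(\tau)=\int\check G(u)e(u\tau)\nd u$, where $\check G(u)\ll\|G\|_{C^2}(1+|u|)^{-2}$. Then
\begin{equation}\label{eq:conv}
B_q(r;G)=\int\check G(u)B_q(r+u)\nd u,
\end{equation}
and Cauchy's inequality gives the first claim. Gallagher's lemma \cite[Lemma 1]{Gal} gives, for any $U$ and $z_j$,
\[
\int_U^{U+M}\Big|\sum_jz_je(r\tau_j)\Big|^2\nd r\ll M\int\Big|\sum_{t<t_j\le t+1/2}z_je(U\tau_j)\Big|^2\nd t .
\]
Apply this to $B_q$. Since $K^2Q\le T$, we may conjugate and sum over $q$ by Proposition \ref{prop:crude}, with $(1,t,T)$ in place of $(M,T,N)$. As $|\gamma(t_j)|^2\ll1/T$, we get $\sum_q\int_U^{U+M}|B_q|^2\ll M$ uniformly in $U$. This implies the second claim. The third follows because $B_q^*(r)\asymp B_q^*(r')$ for $|r-r'|\le1$.
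\end{proof}

\begin{lem}\label{lem:Jacquet}
We have
\begin{align}
\varSigma&=N\sum_q\sum_k\frac{\varphi(k)}{k^2}\kappa^\sharp(r_k)\varPi_q(r_k,x_q(r_k))+O_K(V/L^2)+o(V),\label{eq:S2}\\
I&=\frac{\pi N}M\sum_q\int\kappa^\sharp(r)\varPi_q(r,x_q(r))\nd r+O_K(N/L^2)+o(N).\label{eq:I2}
\end{align}
\end{lem}

\begin{proof}
Let $(c,c\theta)\in\operatorname{supp}\chi$, $g=\left(\begin{smallmatrix}0&-1/c\\c&c\theta\end{smallmatrix}\right)$ and $t=T+M\tau$ with $0\le\tau\le1$. Put $\eta=\pi^2qN/(ct)^2$, so that $T^{-4}\ll|\eta|\ll_K1/M$. The substitution $x=tu/(\pi q)$ turns the integral in Lemma \ref{lem:U} into
\[
c^{-1+2it}\Big(\frac t{\pi|q|}\Big)^{2it}\int|u|^{-1+2it}e^{-2itu}f\Big(\theta-\frac{t\eta}{\pi Nu}\Big)\nd u .
\]
We split this integral by a smooth partition of unity. For $|u|\le20|\eta|$, the value of $f$ is $O(N(T|\eta/u|)^{-A})$ because $N\theta=o(T)$. So this part is negligible.

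For $|u|\ge10|\eta|$, insert the definition of $f$. With $z=\eta\xi$, the phase in $u$ is $2t(\log|u|-u-z/u)$. Its derivative is $2t(1-u+z/u)/u$, and $|z/u|\le1/5$. By repeated integration by parts, a dyadic piece $|u|\asymp U$ of the range $|u-1|\ge1/4$ contributes $O(N(T+TU)^{-A})$. The sum of these pieces is negligible.

Near $u=1$ the phase has a single stationary point $1+O(z)$, which is non-degenerate. Its value there is $2t(-1-z+z^2\beta(z))$, with $\beta$ analytic near $0$. By stationary phase \cite[Theorem 7.7.5]{Hor}, the $u$-integral is
\[
\sqrt{\pi/t}\,e^{-\pi i/4}e^{2it(-1-z+z^2\beta(z))}\sum_{m<A}\alpha_m(z)t^{-m}+O(t^{-A}),
\]
with smooth $\alpha_m$ and $\alpha_0(0)=1$.

Let $\vartheta(\xi)$ be the value of $2t(-z+z^2\beta(z))$ at $t=T$. It is real, and $\vartheta'\ll_KT/M=N\varTheta$. On passing from $T$ to $t$, the term $-2tz$ changes by exactly
\[
2\pi x_q(r)\xi\,\frac{\tau}{1+M\tau/T}.
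\]
The change in $2tz^2\beta(z)$ is $O(M\eta^2)=o(1)$, and so are its derivatives in $\tau$ and $\xi$. Hence, up to a unimodular constant and a negligible error,
\[
\varPhi_q(g)=\frac Nc\int\psi(\xi)e^{i\vartheta(\xi)}B_q(r;\widetilde G_\xi)e(N\theta\xi)\nd\xi .
\]
Here $\widetilde G_\xi$ is independent of $\theta$, and $\widetilde G_\xi(\tau)-G_{x_q(r)\xi}(\tau)$ is $o(1)$ together with its derivatives in $\tau$ and $\xi$.

By Plancherel's formula and Lemma \ref{lem:B}, the integral over $\theta\in\BR$ of the squared modulus of the right side is
\[
Nc^{-2}\big(\varPi_q(r,x_q(r))+o(B_q^*(r)^2)\big).
\]
The $\xi$-derivative of $\psi e^{i\vartheta}B_q(r;\widetilde G_\xi)$ is $O_K(N\varTheta B_q^*(r))$. So, again by Plancherel, the range $|\theta|>L\varTheta$ accounts for only $O_K(Nc^{-2}L^{-2}B_q^*(r)^2)$. Finally, sum or integrate over $c$, using $\mathrm dy=c\nd\theta$, $\mathrm dc/c=\pi\nd r/M$ and Lemma \ref{lem:B}.
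\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

Fix $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$, and a continuous $h$ with $\|h\|=1$. For an integer $c_0\asymp C$, put
\[
b_j=\sqrt{\frac\pi{2M}}\,\overline{\gamma(t_j)}\sqrt{\omega_j}\,h(\tau_j)e(-r_{c_0}\tau_j).
\]
By \eqref{eq:Weyl}, we have $\|b\|\to1$ and, uniformly for bounded $u$ and $x$,
\[
\varPi_1(r_{c_0}+u,x)=\frac{2M}\pi\big(\|\psi\,\sF_x(e_uh)\|^2+o(1)\big).
\]
Use Lemma \ref{lem:cusp} and \eqref{eq:S2} with $K$ large, keep only $q=1$, and let $L\to\infty$. For any bounded number of integers $c$ with $r_c-r_{c_0}\ll1$, this gives
\begin{equation}\label{eq:low}
\varLambda\ge\frac2\pi MN\sum_c\frac{\varphi(c)}{c^2}\big\|\psi\,\sF_{x_1(r_c)}(e_{r_c-r_{c_0}}h)\big\|^2-o(V).
\end{equation}

\subsection*{Case (1)}
A prime $c\in[C,2C]$ shows that the maximum in \eqref{eq:main} is $\gg1/C$. The $c$-th term is $\ll\min\{1/c,cT^2/(MN)\}$. Hence $\varLambda^\flat(N)\asymp V$, and the maximum is attained at some $c_0\asymp C$. Passing to a subsequence, assume that $x_1(r_{c_0})\to x$. Take $c=c_0$ alone in \eqref{eq:low}, and choose $h$ and $\psi$ so that $\|\psi\,\sF_xh\|^2$ is arbitrarily close to $p_\mu(x)$.

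\subsection*{Case (2)}
Fix $s>0$ and integers $z>k_1\ge1$. Let $c_0$ run over the multiples of $\prod_{p\le z}p$ in $[M/(\pi s),M/(\pi s)+\sqrt M]$. The mean value of
\[
\sum_{k\le k_1}\ \sum_{p\mid c_0+k,\ p>z}\frac1p
\]
is at most $k_1/z+o(1)$. So some $c_0$ satisfies
\[
\frac{\varphi(c_0+k)}{c_0+k}\ge\Big(1-\frac{2k_1}z\Big)\frac{\varphi(k)}k\qquad(1\le k\le k_1).
\]
For $c=c_0+k$ we have $r_c-r_{c_0}\to sk$, $x_1(r_c)\to\pi^3\rho s^2$ and $2M/(\pi c)\to2s$. Insert these $c$ in \eqref{eq:low}. Let $z\to\infty$, then $\psi\to\mathbf 1_{(0,1)}$, and take the supremum over $h$, $k_1$ and $s$. We obtain $\liminf\varLambda/N\ge\varPsi_\mu(\rho)$. In particular, $\varPsi_\mu(\rho)$ is finite by Proposition \ref{prop:crude}.

Finally, let $s\to0$ in the definition of $\varPsi_\mu$. Since $\varphi(k)/k$ has mean value $6/\pi^2$, we get $\varPsi_\mu(\rho)\ge12\pi^{-2}\int_0^\infty|\int he_u|^2\nd u$. Replacing $h$ by $e_{-U}h$ with $U\to\infty$ gives
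\begin{equation}\label{eq:Psi}
\varPsi_\mu(\rho)\ge12/\pi^2 .
\end{equation}
Thus $\varLambda^\flat(N)\asymp N\asymp V$. \qed

\section{Proof of Proposition \ref{prop:upper}}\label{sec:upper}

We shall show that $\varSigma$ is essentially at most $\varLambda^\flat(N)\,I/\|\varPhi\|^2$. To freeze $x_q(r)$ we use a windowed Fourier transform.

\subsection{Localization}
Fix a Schwartz function $\varpi$ with $\|\varpi\|_2=1$ whose Fourier transform is supported in $[-1,1]$. For $a\in\BR$ let $\varpi_a(r)=L^{-1/2}\varpi((r-a)/L)$. Then
\[
\varpi_a(r)B_q(r)=\int h_{a,q}(\tau)e(r\tau)\nd\tau
\]
for a smooth $h_{a,q}$ supported in $[-1/L,1+1/L]$. We take $L$ so large that this interval lies in a fixed neighbourhood of $[0,1]$ on which $1+\mu\tau\ge1/2$. For $a\in\operatorname{supp}\kappa^\sharp$, put
\[
\varPi_{a,q}(r)=\int|\psi(\xi)|^2\Big|\int h_{a,q}(\tau)G_{x_q(a)\xi}(\tau)e(r\tau)\nd\tau\Big|^2\nd\xi .
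\]

\begin{lem}\label{lem:loc}
We have
\begin{align*}
\varSigma&=N\sum_q\int\kappa^\sharp(a)\sum_{|r_k-a|\le L^2}\frac{\varphi(k)}{k^2}\varPi_{a,q}(r_k)\nd a+O_K(V/L)+o(V),\\
I&=\frac{\pi N}M\|\psi\|_2^2\sum_q\int\kappa^\sharp(a)\|h_{a,q}\|^2\nd a+O_K(N/L)+o(N).
\end{align*}
\end{lem}

\begin{proof}
Cut off $G=G_{x_q(a)\xi}$ smoothly outside the fixed neighbourhood, so that $\check G(u)\ll_K(1+|u|)^{-6}$. The inner integral in $\varPi_{a,q}(r)$ is
\[
\int\check G(u)\varpi_a(r+u)B_q(r+u)\nd u .
\]
We have $\varpi_a(r+u)-\varpi_a(r)\ll L^{-3/2}(1+|u|)^3(1+|r-a|/L)^{-2}$. Comparison with \eqref{eq:conv} therefore gives
\[
\varPi_{a,q}(r)=|\varpi_a(r)|^2\varPi_q(r,x_q(a))+O_K\big(L^{-2}(1+|r-a|/L)^{-4}B_q^*(r)^2\big),
\]
and in particular
\begin{equation}\label{eq:tail}
\varPi_{a,q}(r)\ll_KL^{-1}(1+|r-a|/L)^{-4}B_q^*(r)^2 .
\end{equation}
By Lemma \ref{lem:B}, the $a$-derivative of $\kappa^\sharp(a)\varPi_q(r,x_q(a))$ is $O_K(B_q^*(r)^2/M)$. Since $\int|\varpi_a(r)|^2\nd a=1$, it follows that
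\[
\kappa^\sharp(r)\varPi_q(r,x_q(r))=\int_{|a-r|\le L^2}\kappa^\sharp(a)\varPi_{a,q}(r)\nd a+O_K\Big(\Big(\frac1L+\frac LM\Big)B_q^*(r)^2\Big).
\]
Insert this in \eqref{eq:S2} and \eqref{eq:I2} for $r$ within $L^2$ of $\operatorname{supp}\kappa^\sharp$, and sum the errors by Lemma \ref{lem:B}. In the formula for $I$, remove the condition $|a-r|\le L^2$ by means of \eqref{eq:tail}, applying Lemma \ref{lem:B} for each fixed $r-a$. Finally, $\int\varPi_{a,q}(r)\nd r=\|\psi\|_2^2\|h_{a,q}\|^2$ by Plancherel.
\end{proof}

\subsection{The Local Inequality}
For fixed $0<l\le1$, the triple $(M,T,lN)$ falls under the same case of Theorem \ref{thm:main} as $(M,T,N)$, with $l\rho$ in place of $\rho$. Thus $\varLambda^\flat(lN)$ is defined.

\begin{lem}\label{lem:local}
Let $J$ be an interval of fixed length $l\le1$, let $a\in\operatorname{supp}\kappa^\sharp$, and let $h$ be a unit vector in $L^2[-1/L,1+1/L]$. Then
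\[
\frac2\pi MN\sum_{|r_k-a|\le L^2}\frac{\varphi(k)}{k^2}\int_J\Big|\int hG_{x_q(a)\xi}\,e_{r_k}\nd\tau\Big|^2\nd\xi\le\varLambda^\flat(lN)+O_{K,l}\Big(\frac VL\Big)+o(V).
\]
\end{lem}

\begin{proof}
Since $x_q=qx_1$, the left side is the mean of the $|q|$ expressions with $q=1$ obtained by cutting $qJ$ into intervals of length $l$. Since $G_{y+y'}=G_yG_{y'}$, translating such an interval multiplies $h$ by a unimodular function independent of $k$. So we may assume that $q=1$ and $J=[0,l]$. The substitution $\xi\mapsto l\xi$ replaces $N$ by $lN$, so we may also assume that $l=1$.

The $r_k$ are well spaced, so $\sum_k|\int Fe_{r_k}|^2\ll_K\|F\|^2$ for $F\in L^2[-1,2]$ by the classical large sieve. Hence multiplying $hG_{x_1(a)\xi}$ by a function $1+O_K(1/L)$ independent of $k$ changes the left side by $O_K(V/L)$. Put $\lambda=1+2/L$ and substitute $\tau\mapsto\lambda\tau-1/L$. Up to such an error, the left side becomes
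\[
\frac2\pi MN\sum_{|r_k-a|\le L^2}\frac{\varphi(k)}{k^2}\big\|\sF_{x_1(a)}(e_{\lambda r_k}h_1)\big\|^2,
\]
with a unit vector $h_1\in L^2[0,1]$.

In case (1) we have $M/C\to\infty$, so at most one $k$ occurs. For this $k$ we have $x_1(a)=x_1(r_k)+o(1)$, and the claim follows.

In case (2), let $a=r_c$ and $s=\lambda M/(\pi c)$. Only the boundedly many $k=c+O_{K,L}(1)$ occur. For these, with some $u$ independent of $k$,
\[
\lambda r_k=sk+u+o(1),\qquad\Big|\frac{2M}{\pi k}-2s\Big|+|x_1(a)-\pi^3\rho s^2|\le O_K(1/L)+o(1).
\]
The claim follows from the definition of $\varPsi_\mu(\rho)$, applied to $e_uh_1$.
\end{proof}

\subsection{Conclusion}
Choose $\psi$ with $\mathbf 1_{[0,1]}\le\psi\le\mathbf 1_{[-\varepsilon,1+\varepsilon]}$, and put $\alpha=I/\|\varPhi\|^2\in[0,1]$. By Lemma \ref{lem:loc} and \eqref{eq:basic},
\[
\frac\pi{2M}\sum_q\int\kappa^\sharp(a)\|h_{a,q}\|^2\nd a=\alpha+O_{\varepsilon,K}(1/L)+o(1).
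\]
Lemma \ref{lem:local}, applied to $J=[-\varepsilon,0]$, $[0,1]$ and $[1,1+\varepsilon]$, now gives
\[
\varSigma\le\alpha\big(\varLambda^\flat(N)+2\varLambda^\flat(\varepsilon N)\big)+O_{\varepsilon,K}(V/L)+o(V).
\]
By Propositions \ref{prop:lower} and \ref{prop:crude}, $\varLambda^\flat(\varepsilon N)\le O(\sqrt\varepsilon\,V)+o(V)$, with a constant independent of $\varepsilon$. So Lemma \ref{lem:cusp} yields
\begin{multline*}
S(b)\le\alpha\varLambda^\flat(N)+(1-\alpha)\frac{12}{\pi^2}N\\
+\big(O(\sqrt\varepsilon)+O_\varepsilon(\delta)+O_{\varepsilon,\delta}(1/K)+O_{\varepsilon,K}(1/L)+o(1)\big)V.
\end{multline*}
Eventually $12N/\pi^2\le\varLambda^\flat(N)$: in case (1) because $N=o(V)$, and in case (2) by \eqref{eq:Psi}. Choosing $\varepsilon$, $\delta$, $K$, $L$ in this order and taking the supremum over $b$, we obtain the proposition. \qed

\section{Proof of Theorem \ref{thm:short}}

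\subsection{The Case $\mu=0$}
By Proposition \ref{prop:crude} on unit intervals, the left side of \eqref{eq:LS} equals $\int_T^{T+M}\mathcal C(F_{t_0})\nd t_0+O_\delta(T)$ when $\|a\|=1$. So it suffices to study $\mathcal C(F_{t_0})$ for $t_0\sim T$. Put $J=\lfloor\nu\rfloor+1$.

In the term $(c,+)$ of Lemma \ref{lem:Kuz} we may restrict to $m>ct_0/\pi-\varDelta$ and $n<N-ct_0/\pi+\varDelta$. In the term $(c,-)$ the roles of $m$ and $n$ are exchanged. Open the Kloosterman sum and use $|z_1z_2|\le(|z_1|^2+|z_2|^2)/2$. For any coefficients $a_n'$ and any choice of signs, Parseval's formula on disjoint arcs gives
\[
\frac1c\sum_{\alpha\,(\mathrm{mod}\,c)}\int_{-\delta}^\delta\Big|\sum_na_n'e\Big(\frac{n(\alpha\pm e^{\pm r})}c\Big)\Big|^2\nd r\le e^\delta\sum_n|a_n'|^2 .
\]
Since $|k(r)|\le t_0+O_\delta(1)$, we obtain
\[
\mathcal C(F_{t_0})+\mathcal E(F_{t_0})\le\Big(\frac{2e^\delta}{\pi^2}+o(1)\Big)t_0\sum_n|a_n|^2\,\#\Big\{c\in\BZ:-\varDelta<n+\frac{ct_0}\pi<N+\varDelta\Big\}.
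\]
For small $\delta$ the count is at most $J$. As $\mathcal E\ge0$, this proves the upper bound.

If $\nu<1$, the lower bound follows from \eqref{eq:Weyl} on taking $a_1=1$. If $\nu>1$, fix a real non-zero $w_0\in C_c^\infty(0,\nu-\lfloor\nu\rfloor)$ with $\int w_0=0$. Take
\[
a_n=w(\pi n/T),\qquad w(x)=\sum_{i=0}^{J-1}w_0(x-i),
\]
so that $\|a\|^2\sim JT\|w_0\|^2/\pi$. We have $\sum\sigma_{2it}(n)n^{-s}=\zeta(s)\zeta(s-2it)$ and $\int w=0$. So Mellin inversion and convexity give $\sum a_n\sigma_{2it}(n)\ll T^{3/4+\varepsilon}$ for $t\asymp T$, and hence $\mathcal E(F_{t_0})=o(T^2)$.

Let $\hat a(\beta)=\sum a_ne(n\beta)$. By Poisson summation, $\hat a(\beta)\ll_AT(1+T|\beta|)^{-A}$ for $|\beta|\le1/2$. After opening the Kloosterman sum in the term $(c,\pm)$, only $\alpha\equiv\mp1$ and $|r|\le T^{\varepsilon-1}$ matter. Apart from the factor $2/\pi^2$, this term is
\[
\frac{t_0}c\int_{-\delta}^\delta e^{2it_0r}|\hat a(r/c)|^2\nd r+o(T^2)=\frac{T^2}\pi\int w(x)w(x+c)\nd x+o(T^2).
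\]
The diagonal term is given by the right side with $c=0$. Since $\sum_{c\in\BZ}\int w(x)w(x+c)\nd x=J^2\|w_0\|^2$, we conclude that $\mathcal C(F_{t_0})\sim2\pi^{-2}JT\|a\|^2$.

\subsection{The Case $\mu>0$}
Let $\|a\|=1$. First let $W\in C_c^\infty(0,\infty)$ be non-negative, and put $W_T(t)=W(t/T)$. Integrate Lemma \ref{lem:Kuz} against $W_T(t_0)\nd t_0$. By the upper bound above, which holds for all $t_0\asymp T$, the spectral side becomes $\mathcal C(W_T)+\mathcal E(W_T)+O(T)$.

The integral of $k(r)$ is $O_A(T^2(1+T|r|)^{-A})$. So we may replace $e^{\pm r}$ by $1\pm r$ and $\widehat F(r)$ by $1$. By Fourier inversion, the $r$-integral becomes
\[
\pi T\,e\Big(\pm\frac{m+n}c\Big)zW(z)+O(1),\qquad z=\pm\frac{\pi(m-n)}{cT}.
\]
Luo's identity (\cite[\S3]{Luo2}, \cite[Lemma 2.1]{QQ}) and its conjugate read
\[
S(m,n;c)e\Big(\pm\frac{m+n}c\Big)=\sum_{qd=c}\ \sum_{\substack{\alpha,\beta\in(\BZ/d\BZ)^\times\\\alpha-\beta\equiv\pm q}}e\Big(\frac{\bar\alpha m-\bar\beta n}d\Big).
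\]

For $\mathcal E$ we follow \cite[\S10]{QQ}. For $t\asymp T$ and $n\le N$, the truncated Ramanujan expansion used there gives
\[
\frac{\sigma_{2it}(n)}{\zeta(1-2it)}=\sum_{\log d\le T^\varepsilon}\frac{S(n,0;d)}{d^{1-2it}}+O(T^{-2}).
\]
Let $A_d=\sum_na_nS(n,0;d)$, with $d$ in this range. From $|A_d|^2\le\sum_{m\le N}(m,d)\sum_n|a_n|^2(n,d)$ we get $\sum_d|A_d|^2/d\ll T^{1+\varepsilon}$. The mean value theorem of \cite{MV} states that $\int_{U}^{U+Y}|\sum z_dd^{it}|^2\nd t=\sum|z_d|^2(Y+O(d))$. It gives
\[
\mathcal E(W_T)=\frac{2T}\pi\int W\cdot\sum_d\frac{|A_d|^2}{d^2}+O(T^{1+\varepsilon}).
\]
Moreover $\sum_{d>R}|A_d|^2/d^2\ll T/R+T^{1/2+\varepsilon}$, by the classical large sieve for $d\le\sqrt T$ and the preceding bound for larger $d$.

Put $x_n=\pi n/T$, and define $\mathcal K_d$ by \eqref{eq:kernel} with the present $W$. For large fixed $R$ we have shown that
\begin{multline*}
\frac{\pi^2\mathcal C(W_T)}{2T^2}=\int tW(t)\nd t+O(1/R)+o(1)\\
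+\frac\pi T\sum_{d\le R}\sum_{\alpha,\beta}\sum_{m,n}a_m\overline{a_n}\,e\Big(\frac{\bar\alpha m-\bar\beta n}d\Big)\mathcal K_d(x_m,\alpha;x_n,\beta).
\end{multline*}
If $\nu=0$, the last sum is $o(1)$. Otherwise, approximate the continuous kernels uniformly by finite combinations of products $f_i(x)f_{i'}(y)$, where the $f_i$ are orthonormal polynomials on $[0,\nu]$. The finitely many vectors $(\sqrt{\pi/T}f_i(x_n)e(\bar\alpha n/d))_{n\le N}$ are asymptotically orthonormal. Hence the maximum of the last sum over $a$ tends to the supremum of the spectra of the $\mathcal K_d$ with $d\le R$.

For large $d$ the kernel $\mathcal K_d$ is a non-positive constant, so this supremum does not change as $R\to\infty$. Finally, let $W$ tend to $\mathbf 1_{[1,1+\mu]}$ from above and from below. The kernels converge in Hilbert--Schmidt norm and $\int tW(t)\nd t\to\mu+\mu^2/2$, which completes the proof. \qed

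\end{document}
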